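\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\dd{\mathrm d}
\def\lag{\mathcal L}
\def\tr{\mathrm{tr}}
\def\an{\mathcal A}
\def\inv{\mathcal I}
\def\wm{\mathcal W}

\begin{document}

\begin{center}
{\Large\bf Holographic Weyl Anomaly in All Even Dimensions\\ from General Higher Derivative Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the parity-even Weyl anomalies in every even dimension $d\geqslant4$ and compute their holographic central charges. The non-trivial type B anomalies correspond one-to-one to the curvature scalars of Ricci-flat space with at most $d$ derivatives, taken modulo total derivatives. Their number is $1,3,10$ in $d=4,6,8$, and it is $39$ in $d=10$. Chen and L\"u conjectured that the charges of the invariants $W_{(n)}$, which start at order $n$ in curvature, are related to the $n$-point function of the energy-momentum tensor. We prove this for all $n$ and $d$, in the following form: the charges up to order $n$ determine, and are determined by, the logarithmic scale dependence of the correlators with up to $n$ points. For a general bulk Lagrangian we give all central charges by one formula. It is exact for the Euler, $W_{(2)}$ and $W_{(3)}$ charges, and holds to first order in the higher derivative couplings for the others. We also prove the conjecture of Boulanger and Rovere, for parity-even theories, that each even dimension has a unique conformal gravity admitting all Einstein metrics.
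\end{abstract}

\section{Introduction}

On a curved background of even dimension $d=2m$, the energy-momentum tensor of a conformal field theory (CFT) acquires a trace \cite{DS,Boulanger,Alexakis}
\begin{equation}\label{eq:anom}
(4\pi)^{m}\langle T^a_a\rangle=-aE^{(d)}+\sum_\alpha c_\alpha\inv_\alpha+\nabla_aJ^a .
\end{equation}
Here $E^{(d)}$ is the Euler density and the $\inv_\alpha$ are local Weyl invariants, the type B anomalies. This general form leaves three questions open. How many independent $\inv_\alpha$ are there? Which correlators measure the $c_\alpha$? What are their values in a holographic theory?

The ambient metric generates all parity-even Weyl invariants of this weight \cite{FG,BEG}, but it does not tell us which combinations are total derivatives. In 8d there are 12 invariants \cite{BE}. Chen and L\"u \cite{CL} showed that only 10 are non-trivial anomalies, and computed their charges for a bulk Lagrangian depending on the undifferentiated Riemann tensor. Case, Khaitan, Lin, Tyrrell and Yuan \cite{Case} constructed Weyl invariant total derivatives in every even $d\geqslant8$. To our knowledge no basis or count of the anomalies has been given beyond 8d; see the recent accounts \cite{Aros,ABMO}.

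An invariant of order $n$ in curvature can only affect correlators with at least $n$ points \cite{DS,BFT}. Chen and L\"u call such an invariant $W_{(n)}$. They conjectured that its charge is related to the $n$-point function, and that there is only one $W_{(2)}$ anomaly in each dimension. Aros, Bugini, D\'iaz and N\'u\~nez-Barra \cite{Aros} have since related the quadratic and cubic charges to $C_T,t_2,t_4$ in all even $d\geqslant6$. For $n\geqslant4$ the correlators are no longer fixed by finitely many numbers, and a different argument is needed to show that they detect every charge.

In this paper we treat the three questions in all even dimensions. We evaluate the bulk action on an Einstein metric, as Bugini and D\'iaz did in 4d and 6d \cite{BD} (see also \cite{Miao,SS}), and we use powers of the ambient Laplacian as in \cite{Case}. The new step is to expand the $n$-th variation of an anomaly in the squared momenta $p_i^2$. We show that the leading term contains a flat-space graviton amplitude which cannot vanish. This gives both the classification and the conjecture of \cite{CL}. It also gives the uniqueness of conformal gravity with an Einstein sector, which Boulanger and Rovere proved in 8d and conjectured in general \cite{BR}.

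Section \ref{sec:method} sets up the holographic calculation. In section \ref{sec:class} we classify the anomalies. Section \ref{sec:result} contains the central charges and the proofs of the two conjectures, and we conclude in section \ref{sec:concl}. The appendices contain an algebraic lemma, the 10d count and a comparison with the 8d results.

\section{Methodology}\label{sec:method}

\subsection{Holographic Weyl anomaly as a residue}\label{sec:residue}

Throughout, $d=2m\geqslant4$ and the AdS radius is one. A scalar or vector means a linear combination of contractions of the Riemann tensor and its covariant derivatives, without Levi-Civita tensors. The \emph{order} of a contraction is its number of curvature factors. Its \emph{degree} is its number of derivatives, with each curvature counting as two. We write $\simeq$ for equality up to a covariant divergence $\nabla_aJ^a$ on the boundary. The Weyl tensor is $C$, and
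\begin{equation}
E_k(R)=2^{-k}\,\delta^{a_1\cdots a_{2k}}_{b_1\cdots b_{2k}}\,R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}} .
\end{equation}
The Euler density $E^{(d)}$ is $E_m$ of the boundary curvature.

We use the formal integrability of the Einstein equation \cite{Gasqui} in its standard form (see e.g.\ \cite{BCIV}). Let $w_j$, $j\geqslant2$, be the trace-free part of $\nabla^{j-2}R_{abcd}$ with two-row Young symmetry $[j,2]$. At a point, the curvature and its derivatives are polynomials in the $w_j$ and in the Ricci tensor and its derivatives. On Einstein spaces with a given cosmological constant the $w_j$ take arbitrary values. In particular, a scalar that vanishes on these spaces is a sum of terms containing the Einstein equation or its derivatives. Also, every linearized solution is tangent to a family of Einstein metrics, as a formal series at a point.

For a boundary metric $g$, consider the Fefferman-Graham (FG) metric
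\begin{equation}\label{eq:fg}
g_+=\frac{\dd z^2+g_z}{z^2},\qquad g_z=g+z^2g^{(1)}+\cdots+z^dg^{(m)} .
\end{equation}
The Einstein equation fixes $g^{(1)},\dots,g^{(m-1)}$ and $\tr\,g^{(m)}$. In an orthonormal frame one then has $\mathrm{Ric}(g_+)+d\,g_+=z^d\mathcal O+O(z^{d+1})$, where $\mathcal O_{ab}$ is proportional to the trace-free obstruction tensor \cite{FG,GH}. For a bulk scalar $\lag$ we define
\begin{equation}
\sqrt g\,\an[\lag]=\mathop{\rm Res}_{z=0}\sqrt{g_+}\,\lag(g_+).
\end{equation}
The holographic anomaly $\langle T^a_a\rangle$ of the theory with Lagrangian $\lag$ is the same residue, taken on the FG solution of that theory \cite{HS}. We compare the two in section \ref{sec:charges}.

The residue has two useful properties. First,
\begin{equation}\label{eq:div}
\an[\nabla_\mu K^\mu]\simeq0 ,
\end{equation}
because the $z$-derivative of a Laurent series has no residue. Second, a scalar that vanishes on Einstein spaces is $O(z^{d+1})$ on $g_+$. Indeed, its $z^d$ coefficient is linear in $\mathcal O_{ab}$ with constant coefficients, and $\mathcal O^a_a=0$. We may therefore treat $g_+$ as exactly Einstein when computing scalars through order $z^d$.

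\subsection{From Ricci-flat scalars to Weyl invariants}

The cone $-\dd s^2+s^2g_+$ over an Einstein bulk is Ricci-flat. Its curvature is $s^2C$, with no $s$ components, and its additional Christoffel symbols are $\Gamma^s_{\mu\nu}=sg_{+\mu\nu}$ and $\Gamma^\mu_{s\nu}=\delta^\mu_\nu/s$. Given a scalar $I$ of degree $2k$, we evaluate it on the cone and set $s=1$. This defines a bulk scalar
\begin{equation}\label{eq:hat}
\hat I=I(C)+(\text{terms of the same order in $C$ and lower degree}).
\end{equation}
With $s=zt$, the cone is the ambient metric, which is smooth in $(t,x,z^2)$. Homogeneity in $t$ gives
\begin{equation}\label{eq:falloff}
\hat I=z^{2k}\bigl([I]+O(z^2)\bigr),
\end{equation}
where $[I]$ is the value of $I$ in the ambient metric at $t=1$, $z=0$. For $k\leqslant m$, $[I]$ is a Weyl invariant of $g$. Conversely, every parity-even Weyl invariant of degree $d$ is of the form $[I]$ \cite{FG,BEG}. For $k=m$ we have $\an[\hat I]=[I]$.

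If $J$ is a vector of degree $2k-1$, then $J^s\propto s^{1-2k}$. The divergence on the cone is therefore
\begin{equation}\label{eq:conediv}
\widehat{\nabla\!\cdot\!J}=\Bigl(\nabla_\mu J^\mu+(d+2-2k)J^s\Bigr)_{s=1},
\end{equation}
where $J^s|_{s=1}$ is a bulk scalar of degree at most $2k-2$. Applied to the gradient of a scalar $I$ of degree $2k$, this gives $\widehat{\Box I}=\Box\hat I+2k(d-2k)\hat I$. Iterating and using \eqref{eq:div}, we obtain for $2\leqslant k\leqslant m$
\begin{equation}\label{eq:lift}
\an[\hat I]\simeq\frac{(k-1)!}{4^{m-k}(m-1)!\,(m-k)!}\,[\Box^{m-k}I] .
\end{equation}
This is the analogue for anomalies of the formula of \cite{Case} for renormalized integrals.

\subsection{The constant term}

To evaluate $\an[1]$ we use Chern-Simons gravity, whose anomaly is known to be of type A \cite{BOT}. We need this fact off shell. Let $F^{AB}=R^{AB}+e^Ae^B$, where $e^A$ is the bulk vielbein, and write $\epsilon$ for contraction of all frame indices with the Levi-Civita symbol. We have $\epsilon F^ke^{d+1-2k}=(d+1-2k)!\,E_k(F)\,\mathrm{vol}$ and $\int_0^1(1-t^2)^r\dd t=4^r(r!)^2/(2r+1)!$. Hence
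\begin{equation}\label{eq:cs}
\int_0^1\dd t\;\epsilon\,(R+t^2ee)^me=\sum_{k=0}^m(-4)^{m-k}\frac{m!\,(m-k)!}{k!}E_k(F)\,\mathrm{vol}.
\end{equation}
Up to a covariant divergence, the variation of the left side is
\begin{equation}
\int_0^1\dd t\,\frac{\dd}{\dd t}\bigl(t\,\epsilon\,(R+t^2ee)^m\bigr)\delta e=\epsilon F^m\delta e .
\end{equation}
Every metric of the form \eqref{eq:fg} has $F=O(z^2)$ in an orthonormal frame. A change of the $g^{(j)}$ changes $e$ by a relative amount $O(z^2)$. The variation is thus $O(z^{d+2})\,\mathrm{vol}$ and has no residue.

We may therefore compute the residue of \eqref{eq:cs} with $g_z=g$. Then the only non-zero frame components of $F$ are $z^2R_{abcd}(g)$, and the residue is $E^{(d)}$. On the Einstein metric, on the other hand, $F=C$. Comparing the two evaluations and using \eqref{eq:lift} gives
\begin{equation}\label{eq:q}
(-4)^m(m!)^2\,\an[1]\simeq E^{(d)}-\sum_{k=2}^m(-1)^{m-k}\frac mk\,[\Box^{m-k}E_k].
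\end{equation}
When $g$ is Einstein this integrates to the Gauss-Bonnet formula of \cite{Case}, which is the version used in \cite{Aros}. Here $g$ is arbitrary.

\section{Weyl anomalies in even dimensions}\label{sec:class}

\subsection{A spanning set}

Consider linearized Ricci-flat gravity in the auxiliary dimension $N=d+3$. Identities in this dimension hold in all lower ones, by taking products with flat space. Let $H_{k,n}$ be the space of scalars of degree $2k$ made from $n$ linearized curvatures, modulo divergences of vectors of the same kind. It vanishes unless $2\leqslant n\leqslant k$, and $H_{k,k}$ consists of the contractions of $k$ undifferentiated Weyl tensors.

Choose a basis of contractions in each $H_{k,n}$ with $k\leqslant m$. Promote them to non-linear scalars $I_\alpha$, of degree $2k_\alpha$ and order $n_\alpha$, and define
\begin{equation}\label{eq:basis}
\inv_\alpha=[\Box^{m-k_\alpha}I_\alpha].
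\end{equation}
Every term of $\inv_\alpha$ contains at least $n_\alpha$ boundary curvatures.

On Ricci-flat spaces, every scalar of degree $2k$, $1\leqslant k\leqslant m$, is a combination of the $I_\alpha$ plus a divergence. To see this, subtract such an expression so as to cancel the part of lowest order in the $w_j$, and repeat. The process stops because the order is at most $k$.

Next, \eqref{eq:hat} shows that any scalar on an Einstein bulk is a constant plus a sum of $\hat I$'s. Those of degree above $d$ are $O(z^{d+2})$ by \eqref{eq:falloff}. We reduce the others in order of decreasing degree, using \eqref{eq:conediv} for the divergences. The outcome is
\begin{equation}\label{eq:reduce}
\lag(g_+)=\lag_0+\sum_\alpha\lambda_\alpha\hat I_\alpha+\nabla_\mu K^\mu+O(z^{d+1}),
\end{equation}
where $\lag_0$ is the value on AdS and $K$ is a covariant bulk vector. Now take $\lag=\hat I$ with $I$ of degree $d$. Then \eqref{eq:div} and \eqref{eq:lift} show that the $\inv_\alpha$ span all Weyl invariants modulo divergences.

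\subsection{Anomalies and graviton amplitudes}

To prove independence we perturb the flat boundary by complex plane waves,
\begin{equation}\label{eq:waves}
g_{ab}=\delta_{ab}+\sum_{i=1}^n\epsilon_i\,e_{ia}e_{ib}\exp(p_i\cdot x),\qquad e_i^2=e_i\cdot p_i=0,\qquad\sum_ip_i=0 .
\end{equation}
For a scalar $\inv$, let $V_n[\inv]$ be the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\sqrt g\,\inv$. This is the $n$-th variation of $\int\sqrt g\,\inv$, so it vanishes on divergences and on $E^{(d)}$. It also vanishes on $\inv_\alpha$ when $n<n_\alpha$.

The quantity $V_n$ is a polynomial in the scalar products of the $2n-1$ vectors $p_1,\dots,p_{n-1}$, $e_1,\dots,e_n$. Any complex symmetric matrix of size at most $d$ is a Gram matrix in $\mathbb C^d$. For $n\leqslant m$ these products therefore obey only the linear constraints in \eqref{eq:waves}, and it does not matter whether we work in dimension $d$ or $N$. For $n\geqslant3$ the squares $\mu_i=p_i^2$ are independent variables.

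For $I\in H_{k,n}$ we call $\mathcal M_I=V_n[I]|_{\mu=0}$ its \emph{amplitude}. Appendix \ref{app:lemma} proves the following lemma.
\begin{quote}
\emph{For $3\leqslant n\leqslant k\leqslant m$, an element of $H_{k,n}$ has zero amplitude only if it is zero, or if $k=n$ and it is a multiple of $E_n$.}
\end{quote}

The linearized FG extension of the $i$-th wave is obtained by multiplying it by $f(\mu_iz^2)$. This factor solves $(\partial_z^2-\frac{d-1}z\partial_z+\mu_i)f=0$ to the required order, which gives
\begin{equation}
f(\xi)=\sum_{j=0}^{m-1}\frac{(m-1-j)!}{4^j\,j!\,(m-1)!}\,\xi^j,\qquad\prod_{i=1}^nf(\mu_iz^2)\equiv\sum_j\Phi_j(\mu)\,z^{2j}.
\end{equation}
For $j<m$, $\Phi_j$ is a non-zero homogeneous polynomial of degree $j$ with positive coefficients.

Consider an $n$-linear covariant vertex on AdS with at most $2k$ derivatives. In the frame $(z\partial_a,z\partial_z)$ the spin connection is constant. A covariant derivative therefore acts on a wave through $zp_i$, through $z\partial_z$, or through a constant matrix. The vertex is a sum of terms
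\begin{equation}
z^{2r}P_{2r}(p,e)\prod_i(z\partial_z)^{b_i}f(\mu_iz^2),\qquad r\leqslant k,
\end{equation}
where $P_{2r}$ is an $O(d)$ invariant polynomial of degree $2r$ in the momenta. The residue selects the coefficient of $z^d$, which is $O(\mu^{m-r})$. In the term with $r=k$ all derivatives act as $zp_i$. Thus $b_i=0$ there, and $P_{2k}$ is the flat-space vertex.

If $I$ has order $n$ and degree $2k$, only the linearized bulk metric enters $V_n[\an[\hat I]]$, by \eqref{eq:hat}. It follows that
\begin{equation}\label{eq:leading}
V_n\bigl[\an[\hat I]\bigr]=\mathcal M_I\,\Phi_{m-k}(\mu)+O(\mu^{m-k+1}).
\end{equation}

For the exception $I=E_n$ we need the next term. A perturbation $h$ of AdS has
\begin{equation}
F_{\mu\nu}{}^{\rho\sigma}=-2\nabla_{[\mu}\nabla^{[\rho}h_{\nu]}^{\sigma]}+2\delta_{[\mu}^{[\rho}h_{\nu]}^{\sigma]}
\end{equation}
at linear order. Insert this for the first wave in $E_n(F)$. By the Bianchi identity of the other factors, the first term gives a divergence. The second gives a non-zero multiple of
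\begin{equation}
(d+2-2n)\,\delta^{\mu_1\cdots\mu_{2n-1}}_{\nu_1\cdots\nu_{2n-1}}\,(h_1)^{\nu_1}_{\mu_1}(F_2)_{\mu_2\mu_3}{}^{\nu_2\nu_3}\cdots(F_n)_{\mu_{2n-2}\mu_{2n-1}}{}^{\nu_{2n-2}\nu_{2n-1}} .
\end{equation}
This vertex has $2n-2$ derivatives. Its flat-space value is proportional to the Gram determinant $\mathcal G$ of $e_1,p_2,e_2,\dots,p_n,e_n$, so
\begin{equation}\label{eq:leadingE}
V_n\bigl[\an[\hat E_n]\bigr]\propto\mathcal G\,\Phi_{m-n+1}(\mu)+O(\mu^{m-n+2}),
\end{equation}
with a non-zero constant.

The determinant $\mathcal G$ does not vanish identically at $\mu=0$. For $n=3$ it equals
\begin{equation}
2\,(e_1\!\cdot p_2)(e_2\!\cdot p_3)(e_3\!\cdot p_1)\bigl((e_1\!\cdot e_2)(e_3\!\cdot p_1)+\text{cyclic}\bigr).
\end{equation}
For $n\geqslant4$, take generic massless momenta spanning $(n-1)$-dimensional Minkowski space, and polarizations orthogonal to them with $e_i\cdot e_j=1-\delta_{ij}$.

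Now let $\inv=\sum c_\alpha\inv_\alpha$, and let $n$ be the least $n_\alpha$ with $c_\alpha\neq0$. Suppose $n\geqslant3$. Among the terms of order $n$ with $c_\alpha\neq0$, take those of largest degree $2k$. The remaining terms contribute only $O(\mu^{m-k+1})$ to $V_n$. If the selected terms have a non-zero total amplitude, we apply \eqref{eq:leading}. Otherwise the lemma says that $k=n$ and that they sum to a multiple of $E_n$. In that case there are no terms of order $n$ and lower degree, and we apply \eqref{eq:leadingE}. In both cases
\begin{equation}\label{eq:key}
V_n[\inv]=\mathcal M\,\Phi_j(\mu)+O(\mu^{j+1}),\qquad\mathcal M|_{\mu=0}\not\equiv0,\qquad0\leqslant j\leqslant m-2 .
\end{equation}

The case $n=2$ is simpler. Since the $w_j$ lie in inequivalent irreducible representations, the quadratic scalars are the $w_j\cdot w_j$. At the linearized level these are proportional to $\Box^{j-2}C^2$. The only basis element is thus $E_2=C^2$, and by \eqref{eq:q} it suffices to show that $V_2[\an[1]]\neq0$. With a prime denoting $\partial/\partial(z^2)$, the $zz$ Einstein equation reads
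\begin{equation}
(\ln\sqrt{g_z})''=-\tfrac14\tr\bigl((g_z^{-1}g_z')^2\bigr).
\end{equation}
The $\epsilon_1\epsilon_2$ term on the right is $-\frac12(e_1\cdot e_2)^2\bigl(f(\mu_1z^2)'\bigr)^2$. Its $z^{d-4}$ coefficient is non-zero because $f$ has positive coefficients. We have shown:
\begin{equation}\label{eq:nonzero}
\text{if $n$ is the least $n_\alpha$ with $c_\alpha\neq0$, then }\;V_n\Bigl[\sum c_\alpha\inv_\alpha\Bigr]\neq0 .
\end{equation}

\subsection{Classification and counting}

By \eqref{eq:nonzero}, no non-trivial combination of the $\inv_\alpha$ is a divergence plus a multiple of $E^{(d)}$. The $I_\alpha$ are then also independent modulo divergences on Ricci-flat spaces, since \eqref{eq:conediv} would turn a relation among them into one among the $\inv_\alpha$.

An anomaly is trivial if it is the Weyl variation of a local functional of degree $d$. Such a variation contains only derivatives of the Weyl parameter $\sigma$, so a trivial anomaly is a divergence. We now prove the converse for Weyl invariants.

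Suppose that $I$ has degree $d$ and $[I]\simeq0$. Then $\lag_0$ and all $\lambda_\alpha$ vanish in the reduction \eqref{eq:reduce} of $\hat I$, so
\begin{equation}
\sqrt{g_+}\,\nabla_\mu K^\mu=z^{-1}\sqrt g\,[I]+O(1).
\end{equation}
Let $\sqrt g\,b$ be the $z^0$ coefficient of $\sqrt{g_+}K^z$. It is a local density of degree $d$. On a closed boundary $\int\sqrt g\,[I]=0$, so the flux of $K$ through $z=\varepsilon$ has no poles in $\varepsilon$ and tends to $B[g]=\int\sqrt g\,b$. The FG coordinate associated with $e^{2\sigma}g$ is $e^\sigma z(1+O(z^2))$. Stokes' theorem between the two cutoff surfaces gives
\begin{equation}
B[e^{2\sigma}g]-B[g]=-\int\sqrt g\,\sigma\,[I].
\end{equation}
Thus $[I]$ is trivial, and the classification is complete.
\begin{quote}
\emph{In every even $d\geqslant4$, $E^{(d)}$ and the invariants \eqref{eq:basis} form a basis of the parity-even Weyl anomalies modulo trivial ones. The number of $W_{(n)}$ anomalies is $\sum_{k=n}^{d/2}\dim H_{k,n}$.}
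\end{quote}
The label $W_{(n)}$ is unambiguous. By \eqref{eq:nonzero}, a combination whose least order is $n$ cannot be raised to higher order by adding divergences.

We saw that there is one $W_{(2)}$ anomaly. In a three-point amplitude $p_i\cdot p_j=0$, so each momentum is contracted with one of the six polarization vectors. The lemma then gives $H_{k,3}=0$ for $k>3$. Hence there are exactly two $W_{(3)}$ anomalies for every $d\geqslant6$, coming from
\begin{equation}
U_1=C^{abcd}C_{ab}{}^{ef}C_{cdef},\qquad U_2=C^{abcd}C_a{}^e{}_c{}^fC_{bedf}.
\end{equation}

For all $n\geqslant3$, appendix \ref{app:lemma} shows that the usual Hilbert series \cite{HLMM} holds without correction terms:
\begin{equation}\label{eq:hilbert}
\dim H_{k,n}=\text{coefficient of $x^{2k}$ in }\int_{O(N)}\dd\gamma\,\det(1-x\gamma)\,\chi_{\mathrm{Sym}^n\wm}(x,\gamma).
\end{equation}
Here $\wm=\bigoplus_{j\geqslant2}[j,2]$, and $[j,2]$ carries the weight $x^j$. In appendix \ref{app:count} we find $\dim H_{4,4}=7$, $\dim H_{5,4}=10$ and $\dim H_{5,5}=19$. The numbers of type B anomalies are therefore
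\begin{center}
\begin{tabular}{c|cccc|c}
$d$&$W_{(2)}$&$W_{(3)}$&$W_{(4)}$&$W_{(5)}$&total\\\hline
4&1&&&&1\\
6&1&2&&&3\\
8&1&2&7&&10\\
10&1&2&17&19&39
\end{tabular}
\end{center}

\section{Result and discussion}\label{sec:result}

\subsection{Central charges}\label{sec:charges}

Let $\lag$ be a bulk Lagrangian with a unit AdS vacuum. It may contain covariant derivatives of the curvature. Define $\lag_0$ and $\lambda_\alpha$ by \eqref{eq:reduce}, and define numbers $\eta_\alpha$ by $\sum_{k=2}^mE_k(C)=\sum_\alpha\eta_\alpha I_\alpha(C)$. By \eqref{eq:lift} and \eqref{eq:q}, $(4\pi)^m\an[\lag]$ has the form \eqref{eq:anom} with
\begin{equation}\label{eq:charges}
a=-\frac{(-\pi)^m}{(m!)^2}\lag_0,\qquad
c_\alpha=(-1)^{m-k}\frac mk\,a\,\eta_\alpha+\frac{4^k\pi^m(k-1)!}{(m-1)!\,(m-k)!}\,\lambda_\alpha,\qquad k=k_\alpha .
\end{equation}
The value of $a$ is the known one \cite{ISTY}.

We must still account for the difference between $g_+$ and the true FG solution $g_++\gamma$. As in \cite{CL}, we assume that the FG recursion of the theory is non-degenerate, so that it determines $g^{(1)},\dots,g^{(m-1)}$. The coefficient $g^{(m)}$ does not affect the residue, because AdS is a solution.

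Let $\mathcal E^{\mu\nu}$ be the Euler-Lagrange tensor of $\lag$, and let $r$ be its lowest order in $C$ on Einstein spaces. There is no constant term, and no single $w_j$ can be contracted to a tensor of rank two. Hence $r\geqslant2$. For a boundary metric $\delta+h$, the recursion then gives $\gamma=O(h^r)$. By \eqref{eq:div},
\begin{equation}
\langle T^a_a\rangle-\an[\lag]\simeq\frac1{\sqrt g}\mathop{\rm Res}_{z=0}\sqrt{g_+}\,\bigl(\mathcal E^{\mu\nu}\gamma_{\mu\nu}+O(\gamma^2)\bigr)=O(h^{2r}).
\end{equation}
The obstruction term in $\mathcal E^{\mu\nu}$ does not contribute, since it is $O(z^d)$ and $\gamma=O(z^2)$. By \eqref{eq:nonzero} this difference contains no $\inv_\alpha$ with $n_\alpha<2r$. It contains no Euler density either, since $\gamma=0$ for the round sphere. Finally, $\mathcal E$ and $\gamma$ are both of first order in the deviation from Einstein gravity. We conclude:
\begin{quote}
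\emph{Formula \eqref{eq:charges} gives all central charges to first order in the higher derivative couplings. At finite coupling it is exact for $a$ and for all $W_{(n)}$ charges with $n<2r$. This always includes $W_{(2)}$ and $W_{(3)}$, and includes every charge if $4r>d$.}
\end{quote}

For a Lagrangian without covariant derivatives no reduction is needed. If $\lag_k$ is its $k$-th Taylor term about AdS, evaluated on a Weyl tensor, then $\sum\lambda_\alpha I_\alpha=\sum_{k=2}^m\lag_k$. In 10d, for example, \eqref{eq:charges} gives $a=\pi^5\lag_0/14400$ and
\begin{align}
(4\pi)^5\an[\lag]\simeq{}&-aE^{(10)}+a\Bigl[E_5-\tfrac54\Box E_4+\tfrac53\Box^2E_3-\tfrac52\Box^3E_2\Bigr]\nonumber\\
&+\pi^5\Bigl[1024\,\lag_5+64\,\Box\lag_4+\tfrac83\Box^2\lag_3+\tfrac19\Box^3\lag_2\Bigr].
\end{align}
The ten anomalies from $H_{5,4}$ are absent. At first order they arise only from bulk terms with covariant derivatives. If we add to Einstein gravity terms of order at least four in $C$, then $r\geqslant3$ and all 40 charges in 10d are given exactly by \eqref{eq:charges}. Appendix \ref{app:8d} compares the 8d case with \cite{CL}.

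\subsection{Energy-momentum tensor correlators}

Now consider any CFT with anomaly \eqref{eq:anom}, holographic or not. Up to a conventional sign, the derivative of its effective action with respect to the logarithm of the renormalization scale is $\int\sqrt g\,\langle T^a_a\rangle$ \cite{OP}. We define correlators as metric variations of this action. Then $V_n[\langle T^a_a\rangle]$ is, up to normalization, the coefficient of the logarithm in the transverse traceless $n$-point function. It is unchanged by finite counterterms, and
\begin{equation}
(4\pi)^mV_n[\langle T^a_a\rangle]=\sum_{n_\alpha\leqslant n}c_\alpha V_n[\inv_\alpha].
\end{equation}
This system is triangular. By \eqref{eq:nonzero}, the polynomials $V_n[\inv_\alpha]$ with $n_\alpha=n$ are linearly independent. This proves the conjecture of \cite{CL} in the following form.
\begin{quote}
\emph{For each $n\leqslant d/2$, the charges of $W_{(2)},\dots,W_{(n)}$ and the logarithmic scale dependence of the transverse traceless $2,\dots,n$-point functions determine each other.}
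\end{quote}

Equations \eqref{eq:leading} and \eqref{eq:leadingE} show how to extract the charges. First subtract the contributions with $n_\alpha<n$. At $p_i^2=0$ the remainder is the amplitude of the terms of degree $d$. After these terms are subtracted, the part linear in the $p_i^2$ gives the terms of degree $d-2$, and so on. The coefficient of $E_n$ is read off last.

\subsection{Einstein metrics in conformal gravity}

A parity-even conformal gravity has a Lagrangian of the form \eqref{eq:anom}. One example is $\an[1]$, whose integral is proportional to the total $Q$-curvature. Its field equation is the vanishing of the obstruction tensor, which holds for every Einstein metric \cite{GH}. We show that there is no other theory with this property.

Suppose that there is one. By \eqref{eq:q} we can subtract a multiple of $\an[1]$ to remove its $W_{(2)}$ term. After dropping $E^{(d)}$ and divergences we are left with $\inv=\sum c_\alpha\inv_\alpha$ of least order $n\geqslant3$, and \eqref{eq:key} applies.

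About flat space, the field equation of $\inv$ starts at order $n-1$ in the perturbation. By Weyl invariance it holds for $\delta+h$ whenever $y^{-2}(\delta+h)$ is Einstein, where $y=u\cdot x$ and $u$ is a unit vector. Its $(n-1)$-linear part must therefore vanish on linearized Einstein perturbations of the hyperbolic metric $y^{-2}\delta$.

Choose kinematics with $\mu=0$ and $\mathcal M\neq0$. We also require $u\cdot e_i=0$ for all $i$, and $u\cdot p_i=1$ for $i<n$. This prescribes a Gram matrix of size $2n\leqslant d$, so it is possible. For $i<n$, the wave $h_i=e_ie_i\,\theta(y)\exp(p_i\cdot x)$ solves the linearized Einstein equation $(\partial^2-\frac{d-2}y\partial_y)h_i=0$ if
\begin{equation}
y(\theta''+2\theta')=(d-2)(\theta'+\theta).
\end{equation}
This equation has a monic polynomial solution of degree $m-1$. In 4d these are the modes used in \cite{Maldacena}.

Now shift $p_i\to p_i+\tau_iu$ for $i<n$, and $p_n\to p_n-u\sum_i\tau_i$. The polarizations stay transverse, and to first order $\mu_i=2\tau_i$ and $\mu_n=2(n-1)\sum_i\tau_i$. By \eqref{eq:key}, the polynomial $V(\tau)=V_n[\inv]$ starts at degree $j$. Its leading part is $\mathcal M$ times a polynomial with positive coefficients.

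The wave $h_i$ is obtained by applying $\theta(\partial/\partial\tau_i)$ to the shifted plane wave at $\tau_i=0$. The field equation contracted with $e_ne_n$ therefore requires
\begin{equation}
V(\partial_{y_1},\dots,\partial_{y_{n-1}})\,\theta(y_1)\cdots\theta(y_{n-1})\Big|_{y_i=y}=0 .
\end{equation}
Since $j\leqslant m-2$, the coefficient of $y^{(n-1)(m-1)-j}$ on the left is $\mathcal M$ times a positive number. This contradiction proves the conjecture of \cite{BR} for parity-even theories.
\begin{quote}
\emph{In every even $d\geqslant4$, the parity-even conformal gravity admitting all Einstein metrics is unique, up to normalization, the Euler density and total derivatives. Its Lagrangian is \eqref{eq:q}.}
\end{quote}

\section{Conclusion}\label{sec:concl}

We gave a basis of the parity-even Weyl anomalies in all even dimensions, labelled by Ricci-flat curvature scalars modulo total derivatives. The $n$-th variation of a $W_{(n)}$ anomaly never vanishes, because for $n\geqslant3$ its leading term at small $p_i^2$ contains a non-zero graviton amplitude. This fact established the basis, the relation to $n$-point functions, and the uniqueness of conformal gravity with an Einstein sector. In this basis the holographic central charges take the closed form \eqref{eq:charges}.

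Some questions remain. We have not found a closed form for the terms non-linear in the couplings, which can enter the $W_{(n)}$ charges with $n\geqslant4$. In 8d these are the terms containing $b_1$ and $b_2$ in \cite{CL}. Our relation to correlators uses their scale dependence, and for $n\geqslant4$ it would be interesting to rewrite it in terms of OPE data. We have also not considered parity-odd anomalies.

\appendix

\section{Scalars with vanishing amplitude}\label{app:lemma}

We prove the lemma and \eqref{eq:hilbert}. The special role of Lovelock terms at four points is familiar from \cite{Chowdhury}. Let $\mathsf V=\mathbb C^N$, where $N=d+3\geqslant7$ is odd, and let $3\leqslant n\leqslant m$.

\paragraph{One graviton.} The components of the linearized $w_j$ span a graded $\mathbb C[p]$-module $\wm$, on which $p_a$ acts as $\partial_a$. Evaluation on plane waves maps its degree $j$ part to the sections of $\mathcal S(j)$ on the projective quadric $p^2=0$. Here $\mathcal S$ is the trace-free symmetric square of $p^\perp/p$.

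The homogeneous bundle $\mathcal S(j)$ has highest weight $(j,2,0,\dots,0)$. Adding the Weyl vector gives
\begin{equation}
\bigl(j+\tfrac N2-1,\ \tfrac N2,\ \tfrac N2-3,\ \dots,\ \tfrac12\bigr).
\end{equation}
Bott's theorem \cite{Bott} gives $H^0=[j,2]$ for $j\geqslant2$, $H^1=\Lambda^2\mathsf V$ for $j=0$, and $H^1=\mathsf V$ for $j=-1$. All other cohomology lies in degree $N-3$ or $N-2$. So $\wm$ is the full module of sections. It is torsion-free on the cone $p^2=0$ and locally free away from the origin. Its local cohomology at the origin, in degrees $q<N-2$, is
\begin{equation}\label{eq:loc}
H^2_{\{0\}}(\wm)=\mathcal K\equiv\Lambda^2\mathsf V\oplus\mathsf V,\qquad H^q_{\{0\}}(\wm)=0\quad(q\neq2).
\end{equation}
The element $-1\in O(N)$ acts as $(-1)^j$, so these are ordinary tensor representations of $O(N)$.

\paragraph{The Koszul complex.} Let $M=\wm^{\otimes n}$, a module over the polynomials in $p_1,\dots,p_n$. Consider the complex $\Lambda^\bullet\mathsf V\otimes M$ whose differential is contraction with $\sum p_i$, and call its homology $\mathsf H_i$. Its $O(N)\times S_n$ invariants are the forms built from $n$ linearized curvatures, and its differential is the divergence. Thus $H_{k,n}$ is the invariant part of $\mathsf H_0$ in degree $2k$.

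\paragraph{Away from the origin.} Work near a point where, say, $p_1\neq0$. There the first factor $\wm$ is a sum of copies of $\mathbb C[p_1]/(p_1^2)$. Eliminating $p_1=-(p_2+\cdots+p_n)$ reduces the complex to copies of
\begin{equation}
M'\xrightarrow{\;\phi\;}M',\qquad M'=\wm^{\otimes(n-1)},\qquad\phi=(p_2+\cdots+p_n)^2 .
\end{equation}
For $n\geqslant3$, $\phi$ is a non-zero function on the irreducible product of cones, and $M'$ is torsion-free. So $\mathsf H_i$ vanishes there for $i\geqslant1$.

Let $Z$ be the locus where one of $p_2,\dots,p_n$ vanishes or all of them are parallel. Outside $Z$, and for $p_1\neq0$, we have $\dd\phi\neq0$. There $M'/\phi M'$ is a vector bundle on the smooth hypersurface $\phi=0$. The amplitude evaluates a section in the fibres of this bundle, so a class with zero amplitude is supported on $Z$.

The module $M'$ has depth at least two along $Z$. Where a momentum vanishes this follows from \eqref{eq:loc}. On the rest of $Z$ it holds because $M'$ is locally free on a smooth variety in which $Z$ has codimension at least two. Hence $H^0_Z(M')=H^1_Z(M')=0$, and $M'/\phi M'$ has no sections supported on $Z$. We conclude that the $\mathsf H_i$ with $i\geqslant1$, and all classes in $\mathsf H_0$ with zero amplitude, are supported at $p_1=\cdots=p_n=0$.

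\paragraph{At the origin.} We compute the hypercohomology of the complex with support at the origin in two ways. Take the Koszul homology first. By what we just proved, the result is $\mathsf H_i$ in degree $-i<0$, and $H^0_{\{0\}}(\mathsf H_0)$ in degree zero.

Now take local cohomology first. The terms in degree $-i$ are $\Lambda^{q+i}\mathsf V\otimes H^q_{\{0\}}(M)$. By \eqref{eq:loc} and the K\"unneth formula, $H^{2n}_{\{0\}}(M)=\mathcal K^{\otimes n}$. Any other non-zero group has $q\geqslant N-2+2(n-1)>N$, for which the exterior power vanishes. So $H^0_{\{0\}}(\mathsf H_0)$ for $i=0$, and $\mathsf H_i$ for $i\geqslant1$, are subquotients of
\begin{equation}
\Lambda^{2n+i}\mathsf V\otimes\mathcal K^{\otimes n}.
\end{equation}

An $O(N)$ invariant in this space must pair each of the $2n+i$ antisymmetric indices with an index of $\mathcal K^{\otimes n}$, which has at most $2n$ indices. For $i\geqslant1$ there is no invariant. The invariant part of the complex is therefore exact except at $\mathsf H_0$, and its Euler characteristic gives \eqref{eq:hilbert}.

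For $i=0$ there is one invariant, and it has degree $2n$. The scalar $E_n$ accounts for it. On plane waves $E_n$ is proportional to the Gram determinant of $p_1,e_1,\dots,p_n,e_n$, which is non-zero in general but vanishes when $\sum p_i=0$. This proves the lemma.

\section{Counting in 10d}\label{app:count}

The contractions counted by \eqref{eq:hilbert} have at most $2d$ indices. They obey no dimension-dependent identities for $N\geqslant d$, so we may take $N$ large. The traces $\tr\,\gamma^j$ then have the moments of independent Gaussian variables of variance $j$, with mean 1 for even $j$ and 0 for odd $j$ \cite{Diaconis}. In terms of Schur functions, the characters of $[2,2]$, $[3,2]$ and $[4,2]$ are
\begin{equation}
\chi=s_{22}-s_2,\qquad\psi=s_{32}-s_3-s_{21}+s_1,\qquad\omega=s_{42}-s_2^2+s_1^2 .
\end{equation}
Write $\chi_j=\chi(\gamma^j)$ and $\psi_j=\psi(\gamma^j)$, and let $S^n$ denote the symmetric power. The Gaussian averages of $\chi^4,\chi^2\chi_2,\chi_2^2,\chi\chi_3,\chi_4$ are $27,7,23,0,5$. Those of $\chi^5,\chi^3\chi_2,\chi\chi_2^2,\chi^2\chi_3,\chi_2\chi_3,\chi\chi_4,\chi_5$ are $586,32,74,4,2,0,6$. Hence
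\begin{align}
\dim H_{4,4}&=\tfrac1{24}(27+6\cdot7+3\cdot23+6\cdot5)=7,\nonumber\\
\dim H_{5,5}&=\tfrac1{120}(586+10\cdot32+15\cdot74+20\cdot4+20\cdot2+24\cdot6)=19 .
\end{align}
For four curvatures with two further derivatives, \eqref{eq:hilbert} reads
\begin{equation}
\dim H_{5,4}=\langle S^2\chi\,S^2\psi\rangle-\langle(s_1\psi-\omega)S^3\chi\rangle+\langle s_{11}S^4\chi\rangle .
\end{equation}
The averages of $\chi^2\psi^2,\chi_2\psi^2,\chi^2\psi_2,\chi_2\psi_2$ are $68,4,12,40$. Those of $s_1\psi-\omega$ times $\chi^3,\chi\chi_2,\chi_3$ are $132,0,0$. Those of $s_{11}$ times $\chi^4,\chi^2\chi_2,\chi_2^2,\chi\chi_3,\chi_4$ are $198,-10,-38,0,0$. Thus
\begin{equation}
\dim H_{5,4}=31-22+1=10,
\end{equation}
which is also the number of ten-derivative four-graviton contact amplitudes in high dimension \cite{Chowdhury}.

\section{Comparison in 8d}\label{app:8d}

A Weyl invariant $[I]$ of degree $d$ is determined by its value on Ricci-flat boundaries, where it equals $I$. Indeed, if this value vanishes, then the lowest order part of $I$ vanishes on plane waves in dimension $d$. It involves $2n\leqslant d$ vectors, so it also vanishes in dimension $N$. Induction on the order shows that $I$ vanishes on the cone, and so $[I]=0$.

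We may therefore set the Schouten tensor to zero in the invariants $I^{(8)}_{8,9,10}$ of \cite{CL}. Define
\begin{gather}
A=\nabla^eC^{abcd}\nabla_eC_a{}^f{}_c{}^gC_{bfdg},\qquad B=\nabla^eC^{abcd}\nabla_cC_a{}^f{}_e{}^gC_{bfdg},\nonumber\\
D=\nabla^eC^{abcd}\nabla_eC_{ab}{}^{fg}C_{cdfg},\qquad Y=\nabla^eC^{abcd}\nabla^fC^g{}_{bcd}C_{feag}.
\end{gather}
Then
\begin{gather}
I^{(8)}_8=\tfrac17[-408A+360B+24D],\qquad I^{(8)}_9=\tfrac1{105}[-1984A+1760B+120D],\nonumber\\
I^{(8)}_{10}=\bigl[8|\nabla\nabla C|^2+448A-544B-72D\bigr].
\end{gather}

We work modulo quartic terms from here on. The Bianchi identity gives $A-B=\frac12\nabla^dC^{abce}\nabla^gC_a{}^f{}_{ce}C_{bfdg}$. Both $A-B$ and $Y$ are divergences of vectors whose free index sits on an undifferentiated curvature. Such vectors have $J^s=0$, so \eqref{eq:conediv} gives $[A]\simeq[B]$ and $[Y]\simeq0$.

We also have $\Box U_1=6D$, $\Box U_2=6A$ and $E_3=4U_1-8U_2$. The wave equation of the Weyl tensor, for which $C\cdot\Box C=-U_1-4U_2$, gives $\Box^2E_2=4|\nabla\nabla C|^2-20(D+4A)$ up to a multiple of $Y$. Therefore
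\begin{equation}
I^{(8)}_8\simeq\tfrac17[\Box E_3],\qquad I^{(8)}_9\simeq\bigl[\tfrac4{21}\Box U_1-\tfrac{16}{45}\Box U_2\bigr],\qquad I^{(8)}_{10}\simeq\bigl[2\Box^2E_2-\tfrac43\Box E_3\bigr].
\end{equation}

In the notation of \cite{CL}, $\lag_0=-16k_{1,1}$, $\lag_2=k_{2,3}E_2$ and $\lag_3=k_{3,7}U_1+k_{3,8}U_2$. Formula \eqref{eq:charges} gives $a=\pi^4k_{1,1}/36$ and the type B terms
\begin{equation}
a\bigl[2\Box^2E_2-\tfrac43\Box E_3\bigr]+\pi^4\bigl[\tfrac43\Box^2\lag_2+\tfrac{64}3\Box\lag_3\bigr].
\end{equation}
In the basis $I^{(8)}_{8,9,10}$ this is
\begin{gather}
c_8=\pi^4\bigl(\tfrac{56}9k_{2,3}-\tfrac{1568}3k_{3,7}-280k_{3,8}\bigr),\qquad c_9=840\pi^4(2k_{3,7}+k_{3,8}),\nonumber\\
c_{10}=\tfrac{\pi^4}{36}(k_{1,1}+24k_{2,3}).
\end{gather}
The values of $a$, $c_8$ and $c_{10}$ agree with \cite{CL}. The value of $c_9$ agrees with the relation $c_9=c_{10}t_4$ and the formula for $t_4$ given there. The prefactor 1680 displayed there for $c_9$ appears to be a misprint for 840.

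\end{document}
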